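\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[]{Central Limit Theorem for the Traveling Salesman \\ with Periodic Densities: \\ a Counterexample in Dimensions Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 3$ we construct a smooth, strictly positive density $f$ on the flat $d$-dimensional torus such that the length of the shortest tour through $n$ independent points with density $f(kx)$, where $k$ is of order $n^{1/d}$, is \emph{not} asymptotically normal under any centering and scaling. The variance has the usual order, but the distribution is close to that of the minimum of two independent normals. The same holds for every density near $f$. The cause is a phase transition: the optimal tour has long-range order, and it chooses between two phases by a global count. The case of the uniform density remains open.
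\end{abstract}

\maketitle

\section{Introduction}

For points $x_1,\ldots,x_n$ of the flat torus $\T^d=\R^d/\Z^d$, the length of the shortest tour is
$$
L(x_1,\ldots,x_n)=\min_{\pi}\sum_{t=1}^{n}|x_{\pi(t)}-x_{\pi(t+1)}|,
$$
where $\pi$ runs over the permutations of $\{1,\ldots,n\}$, we set $\pi(n+1)=\pi(1)$, and $|x-y|$ is the flat distance. For an independent uniform sample, Beardwood, Halton and Hammersley (1959) proved that this length is asymptotic to a constant times $n^{1-1/d}$. Its fluctuations have order $n^{1/2-1/d}$; see Steele (1997) and Chatterjee (2019), who work in the cube. Whether the fluctuations are normal is a long-standing question. Su (2026) recently proved that they are normal in the unit square, for the uniform law and for a wide class of other laws.

We show that for $d\geq3$ normality can fail for an independent, identically distributed sample whose density is bounded above and below by fixed constants. The density is allowed to vary on the scale of the spacing between the points. Given a density $f$ on $\T^d$ and a number $c>0$, we put $k_n=2\lceil cn^{1/d}\rceil$, we draw $X_1,\ldots,X_n$ independently from the density $x\mapsto f(k_nx)$, and we write $L_n=L(X_1,\ldots,X_n)$. As usual, $\Phi$ is the standard normal distribution function.

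\begin{theorem}[No Central Limit Theorem]\label{th:noCLT}
For each $d\geq3$ there are a number $c>0$ and a smooth, strictly positive density $f$ on $\T^d$ such that $\Var L_n$ is of exact order $n^{1-2/d}$ and
\begin{equation}\label{eq:noCLT}
\liminf_{n\to\infty}\ \inf_{a\in\R,\,b>0}\ \sup_{t\in\R}\,\bigl|\P(L_n\leq a+bt)-\Phi(t)\bigr|>0 .
\end{equation}
Both conclusions hold for every density that is sufficiently close to $f$ in $L^1$.
\end{theorem}

We deduce this from a theorem that says what appears in place of the normal law. Let $Z_1,Z_2$ be independent standard normals, let $Z_*=\min(Z_1,Z_2)-\E\min(Z_1,Z_2)$, and let $d_W$ be the Wasserstein distance of order one.

\begin{theorem}[Minimum of Two Normals]\label{th:min}
Let $d\geq3$ and $\gamma>0$. There are a number $c>0$ and a nonempty $L^1$-open set $\UU$ of densities on $\T^d$ such that for each $f\in\UU$ there is a $\sigma>0$ with
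$$
\limsup_{n\to\infty}\ d_W\Bigl(\frac{L_n-\E L_n}{\sigma n^{1/2-1/d}},\,Z_*\Bigr)\leq\gamma .
$$
\end{theorem}

The two normals are the costs of two competing crystalline tours. Proposition \ref{pr:order} shows that the optimal tour follows one and the same crystal throughout almost all of the torus. Section \ref{se:problems} draws some consequences of this and states what remains open.

\subsection*{Limit Theory for the Tour Length: Background and Motivation}

One would like to know which features of the uniform model are responsible for the limit theory of the traveling salesman problem (TSP). Arlotto and Steele (2016) asked this about the strong law, and they showed that independence cannot be weakened to stationarity and ergodicity. We ask it about the fluctuations, and we keep independence.

The known central limit theorems for Euclidean graphs mostly rest on locality. Avram and Bertsimas (1993) treated nearest neighbor, Voronoi and Delaunay graphs. Kesten and Lee (1996) treated the minimal spanning tree in all dimensions, and Alexander (1996) treated it in the plane. Penrose and Yukich (2001) isolated the common principle of \emph{stabilization}: the effect of one point should be determined by the points near it. No such property is known for the TSP, whose central limit theorem is listed as open by Chatterjee (2014). The planar proof of Su (2026) avoids stabilization. Following Aizenman and Wehr (1990), it uses the fact that the perimeter of a square has the same order as the square root of its area.

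That comparison fails for $d\geq3$, and it is natural to hope that some other general argument will take its place. Theorem \ref{th:noCLT} rules out every argument that uses only independence, two-sided bounds on the density, and deterministic properties of tours such as subadditivity. Since the set of counterexamples is open, an assumption that the periodic density is generic does not help either. In particular, there is no Berry--Esseen bound for the TSP that is uniform over densities between two arbitrary positive constants.

\subsection*{The Plan of the Proof and Its Sources}

We first build a periodic set of points, the \emph{scaffold}, with a two-state switch in each period cell. A tour that uses only the shortest available edges must put neighboring switches in opposite states. There are thus two phases, and a translation by one period exchanges them. The construction belongs to the tradition of the gadgets of Garey, Johnson and Tarjan (1976), Papadimitriou (1977), and Itai, Papadimitriou and Szwarcfiter (1982). Frieze and Pegden (2017) used gadgets of bounded size to study random instances, whereas ours must cooperate over unbounded distances.

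The density is concentrated near the scaffold. It also produces a few points that are cheaper to visit in one phase than in the other, and these act as a random field. By the argument of Imry and Ma (1975), a weak random field should leave order intact when $d\geq3$. For the Ising model this was proved by Imbrie (1985) and Bricmont and Kupiainen (1988). We follow the method of Ding and Zhuang (2024), who transform the disorder inside a contour together with the configuration. We also use the coarse-graining of Chalker (1983) and Fisher, Fr\"ohlich and Spencer (1984). Our transformation is a translation, as in Dobrushin (1968) and, for disordered systems, Bassan, Gilboa and Peled (2023).

The TSP does not reduce exactly to a spin system. An independent sample destroys the scaffold in a positive fraction of the cells, it leaves arbitrarily large holes, and any repair must produce a single tour. Sections \ref{se:sample} and \ref{se:erasure} deal with these difficulties. Sections \ref{se:order} and \ref{se:proof} then establish long-range order and turn it into a statement about the distribution of the length.

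Throughout, $d\geq3$ is fixed, and $C$ denotes a positive constant that depends only on $d$ and may change from line to line. Shortest paths and shortest tours in $\T^d$ differ in length by at most $\sqrt d$, so both theorems also hold for paths.

\section{A Periodic Scaffold with Two Phases}\label{se:scaffold}

For $v\in\Z^d$ let $\chi(v)=v_1+\cdots+v_d \bmod 2$. Two sites are \emph{neighbors} if they differ by some $\pm e_i$. Distances between sites are measured in the supremum norm, and a set of sites is \emph{connected} if any two of its elements can be joined within it by steps of length one in that norm.

A \emph{wire} is a path with at least one interior vertex, all of whose interior vertices have degree two. We define a periodic graph $G$ as follows.

\begin{enumerate}
\item Each $v\in\Z^d$ has a \emph{switch}. This is a cycle $z_0,z_1,\ldots,z_{8d+1}$, and its side $z_iz_{i+1}$ has \emph{type} $i \bmod 2$. The sides
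$$
z_1z_2,\ z_3z_4,\ \ldots,\ z_{4d-1}z_{4d}
\qquad\text{and}\qquad
z_{4d+2}z_{4d+3},\ \ldots,\ z_{8d}z_{8d+1}
$$
are its \emph{ports}. There are $2d$ ports of each type, and one of each type is assigned to each neighbor of $v$.
\item For neighbors $u,v$ and $i\in\{0,1\}$, two wires join the two ends of the type $i$ port of $u$ assigned to $v$ with the two ends of the type $i$ port of $v$ assigned to $u$. These two wires form a \emph{link} of type $i$.
\item Each pair of neighbors $u,v$ has a \emph{junction}. This is a cycle of length four. One of its sides is assigned to $u$, and the opposite side is assigned to $v$.
\item The $2d$ junction sides assigned to $v$ are joined in series by $2d+1$ wires, beginning at $z_{4d+1}$ and ending at $z_0$. These wires form the \emph{backbone} of $v$.
\end{enumerate}
Every vertex of a switch or junction is the end of exactly one wire. The \emph{territory} of $v$ consists of its switch, its links, its junctions and its backbone.

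\begin{lemma}[Drawing the Scaffold]\label{lm:draw}
There are an integer $M$ and an $M\Z^d$-periodic set $P\subset(\Z+\frac12)^d$ whose unit distance graph is $G$, with the following properties relative to the cells $Q_v=Mv+[0,M)^d$.
\begin{enumerate}
\item[(a)] The switch of $v$ lies in $Q_v$, and each junction lies in a single cell. Thus only wire edges pass from one cell to another.
\item[(b)] The territory of $v$ lies in the cells within distance one of $v$.
\item[(c)] The point $z_0$ is the midpoint of $z_1$ and $z_{8d+1}$, and the wire at $z_0$ starts at a right angle to this segment.
\end{enumerate}
\end{lemma}

\begin{proof}
In planes parallel to $e_1$ and $e_2$, draw a switch as the boundary of a $2\times(4d-1)$ rectangle with $z_0$ not at a corner, and draw a junction as a unit square. As we go around each of these cycles, we start the wires alternately in the directions $e_3$ and $-e_3$. No two of these initial segments contain adjacent points. Fix a large integer $H$. Continue each wire until its height is a multiple of $H$, using different multiples for different wires, and then let it turn directly away from the rectangle and run for a further distance $H$. This creates no new adjacencies.

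On the scale $H$, each switch or junction with these stubs is a fixed polygonal tree whose leaves are the free ends of the wires. Take $M$ to be a sufficiently large fixed multiple of $H$. Place in $Q_v$, disjointly and periodically, the trees of the switch of $v$ and of the junctions of the pairs $\{v,v+e_i\}$. Only finitely many translation classes of wires remain to be completed. Since $d\geq3$, polygonal arcs in general position complete them disjointly and in accordance with (b). When $H$ is large, these arcs can be replaced by induced lattice paths with no further adjacencies.
\end{proof}

Points of $P$ that are not adjacent in $G$ are at distance at least $\sqrt2$. We write $P_v=P\cap Q_v$ and $m_0=|P_v|$. From now on $k\geq100$ is even, we work on the torus $\R^d/kM\Z^d$, and we identify its cells with the elements of
$$
V=(\Z/k\Z)^d,\qquad N=|V|=k^d .
$$

Suppose that in some region two edges of $G$ are selected at each vertex. Then every wire edge is selected. Hence the selected sides of a switch or a junction form one of its two perfect matchings, which we call its \emph{state}. A switch has state $s$ if the sides of type $s$ are selected. Two observations explain the design.

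First, if two neighboring switches have the same state $i$, then their link of type $i$ and its two ports form a closed cycle. This cannot happen within a tour.

Second, suppose that the switch of $v$ has state $s$ and its neighbors have state $1-s$. Then the selected edges contain a path from $z_0$ to $z_{4d+1}$, which we call the \emph{switch path} of $v$. It goes out and back along each link of $v$ of type $1-s$, turning at the far port. So when states alternate, every link and every switch vertex lies on a switch path.

\begin{lemma}[Merging at No Cost]\label{lm:merge}
Let $\Gamma\subseteq V$, and let $\HH$ be a union of vertex disjoint cycles. Suppose that in the cells within distance $5$ of $\Gamma$, the edges of $\HH$ at the points of $P$ are the wire edges together with a state for each switch and junction. Suppose also that neighboring switches in these cells have opposite states. By changing the states of some junctions one can merge cycles of $\HH$, with no change in total length, so that for each connected $K\subseteq\Gamma$ all points of $P$ in the cells within distance $2$ of $K$ lie on one cycle.
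\end{lemma}

\begin{proof}
If the two selected sides of a junction in this region lie on different cycles, then changing its state merges those cycles. Repeat this until it is no longer possible. The four vertices of each junction in the region then lie on a common cycle.

Let $v$ be within distance $4$ of $K$. The backbone of $v$ joins its junctions to one another and to its switch path, so all of these lie on one cycle. Neighbors share a junction, and the $4$-neighborhood of $K$ is connected through pairs of neighbors, so the cycle is the same for all such $v$. Finally, a point of $P$ in a cell within distance $2$ of $K$ belongs to the territory of some $v$ within distance $3$. It lies on the backbone or a junction of $v$, or on the switch path of $v$ or of a neighbor of $v$.
\end{proof}

\section{The Sample and a Concentration Inequality}\label{se:sample}

There are two small parameters, $q\in(0,1)$ and $\eta\in(0,1/100)$, and we set
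$$
\lambda=\eta^{-1},\qquad \eps=\eta^4,\qquad p=e^{-\lambda}.
$$
The \emph{site balls} are the balls of radius $\eps$ about the points of $P$. The \emph{field ball} of $Q_v$ is the ball of radius $\eps$ about $z^*=z_0+\eta(z_1-z_0)$, where $z_0,z_1$ belong to the switch of $v$. All of these balls are disjoint.

\begin{definition}[Admissible Intensities]\label{def:adm}
An $M\Z^d$-periodic, absolutely continuous measure is \emph{admissible} if each site ball has mass in $(\lambda,2\lambda)$, each field ball has mass in $(q,2q)$, and the rest of each cell has mass less than $\eps$.
\end{definition}

Until the end of Section \ref{se:proof}, $\omega$ is a Poisson process with an admissible intensity. We write $\omega_v$ for its restriction to $Q_v$, translated to $Q_0$, so the $\omega_v$ are independent and identically distributed. The notation $o(1)$ refers to the limit $\eta\to0$ with $q$ fixed. It is always uniform in $k$ and in the admissible intensity.

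A point of $\omega$ is a \emph{site point}, a \emph{field point} or a \emph{stray}, according as it lies in a site ball, in a field ball or in neither. Let $n_v$, $\xi_v$ and $b_v$ be the numbers of these three kinds of points in $Q_v$. The cell is \emph{bad} if it contains a stray or an empty site ball. Its \emph{weight} is
$$
W_v=\eta+\1(v\text{ is bad})+b_v+\eta\xi_v+\eps n_v .
$$
The Poisson moment generating function shows that, for every fixed $\theta>0$,
\begin{equation}\label{eq:W}
\E e^{\theta W_v}=1+o(1)\qquad\text{and}\qquad \E[W_v^2e^{\theta W_v}]=o(1).
\end{equation}

We constantly use the elementary bounds
\begin{equation}\label{eq:insert}
L(S)\leq L(S\cup\{x\})\leq L(S)+2\dist(x,S),
\end{equation}
where the distance to the empty set is taken to be the diameter of the torus. They imply that
\begin{equation}\label{eq:cellcost}
\text{adding $\omega\cap Q_v$ to a set that contains $P_v$ costs at most $CW_v$.}
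\end{equation}
Each site ball is empty with probability at most $p$, independently of the others. Thus the distance $D(x)$ from a location $x$ to the nearest site point satisfies
\begin{equation}\label{eq:holes}
\P(D(x)>Cj)\leq p^j\quad\text{for }j\geq1,
\end{equation}
and $\P(D(x)>2\eps)\leq p$ when $x$ is in a site ball.

For $B\subseteq V$, let $\GG_B$ be the $\sigma$-field generated by the $\omega_v$ with $v\notin B$.

\begin{lemma}[Concentration under Local Resampling]\label{lm:conc}
For each $\Theta\geq1$ and all sufficiently small $\eta$, one has for all $k$, all $B\subseteq V$ and all $|\theta|\leq\Theta$ that
$$
\E\exp\bigl\{\theta\bigl(L(\omega)-\E[L(\omega)\mid\GG_B]\bigr)\bigr\}\leq 2\exp\bigl(\theta^2|B|/\Theta^2\bigr).
$$
\end{lemma}

\begin{proof}
List the cells as $x_1,\ldots,x_N$ so that consecutive cells are neighbors. Fix a point $o$ of $P$ in the last cell, and put $L^*(\omega)=L(\omega\cup\{o\})$. Call a cell \emph{vacant} if it contains no point of $\omega\cup\{o\}$, and let $r_i$ be the number of consecutive vacant cells that immediately follow $x_i$ in the list.

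Suppose that $\omega$ and $\widetilde\omega$ differ only in the cell $x_i$, where they have weights $W$ and $\widetilde W$. Adding $P_{x_i}$ to $\widetilde\omega\cup\{o\}$ costs at most $C\eps$ if that cell is not bad, and at most $C(1+r_i)$ in any case. By \eqref{eq:cellcost}, monotonicity and symmetry, we get
\begin{equation}\label{eq:diff}
|L^*(\omega)-L^*(\widetilde\omega)|\leq C(W+\widetilde W+r_i).
\end{equation}

Condition on $\GG_B$ and reveal the cells of $B$ in the order of the list. Since $r_i$ depends only on later cells, \eqref{eq:diff} shows that the martingale difference $\Delta_i$ of $L^*$ at $x_i\in B$ satisfies
$$
|\Delta_i|\leq C(W_{x_i}+\E W_{x_i}+\bar r_i),\qquad\text{where } \bar r_i=\E[r_i\mid\GG_B].
$$
Put $\gamma_0=1/(4\Theta^2)$ and use $e^y\leq1+y+y^2e^{|y|}$. By \eqref{eq:W} there is an $H=H(\Theta)$ such that, for small $\eta$ and $|\theta|\leq2\Theta$, the conditional expectation of $e^{\theta\Delta_i}$ given the past is at most $e^{\psi(\bar r_i)}$, where
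$$
\psi(r)=\log\bigl(1+\gamma_0\theta^2e^{Hr}\bigr).
$$
The function $\psi$ is increasing and convex.

For $x_i\in B$, let $\rho_i$ be the number of consecutive cells following $x_i$ that are vacant \emph{and lie outside} $B$. These variables depend on disjoint sets of cells, so they are independent, and $\P(\rho_i\geq j)\leq p^j$. Let $i_0=i,i_1,i_2,\ldots$ run cyclically through the indices of $B$. We have $\bar r_i\leq\rho_i+p(1+\bar r_{i_1})$. Iterating this, and using $p\leq1/2$, we find
$$
\bar r_i\leq\sum_{j\geq0}(1-p)p^j\,(2\rho_{i_j}+2p).
$$
Convexity now gives $\sum_i\psi(\bar r_i)\leq\sum_i\psi(2\rho_i+2p)$. For small $\eta$ we have $\E e^{H(2\rho_i+2p)}\leq2$, and therefore
$$
\E\exp\bigl\{\theta(L^*-\E[L^*\mid\GG_B])\bigr\}\leq\prod_{x_i\in B}\E e^{\psi(2\rho_i+2p)}\leq\exp(2\gamma_0\theta^2|B|).
$$

Finally, $Y=L^*-L$ satisfies $0\leq Y\leq2D(o)$, so $\E e^{2\Theta Y}=1+o(1)$. By Jensen's inequality, the same upper bound holds with $\E[Y\mid\GG_B]$ in place of $Y$. The Cauchy--Schwarz inequality completes the proof.
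\end{proof}

\section{Contours and Their Erasure}\label{se:erasure}

Fix a shortest tour $T$ through $\omega$, and draw its edges as shortest segments. The \emph{cluster} of $z\in P$ consists of the points of $\omega$ in the site ball about $z$. When $z$ is the vertex $z_0$ of a switch, we also include the field points of its cell. An edge of $T$ is \emph{faulty} unless it joins two points of one cluster, or points of the clusters of two adjacent vertices of $G$.

A cell is \emph{irregular} if it is bad, if it is met by a faulty edge, or if one of its clusters is not visited in a single consecutive run. Let $I$ be the set of irregular cells. A cell is \emph{settled} if its distance from $I$ is at least $3$.

In the territory of a settled cell $v$, the tour visits each cluster once and joins it to the clusters of adjacent vertices. These two vertices are distinct, since otherwise two clusters would make up the whole tour. So $T$ selects two edges of $G$ at each vertex there, and the switch of $v$ has a state $s_v$. The junctions in $Q_v$ have states as well. We define the \emph{spin} by
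$$
\sigma_v=s_v+\chi(v)\bmod 2
$$
for settled $v$, and we set $\sigma_v=0$ for the other cells. By the first observation of Section \ref{se:scaffold}, settled neighbors have the same spin. Thus two neighbors with different spins are both within distance $3$ of $I$.

\begin{definition}[Contours and Walls]
A \emph{contour} is a connected component of the set of cells within distance $10$ of $I$. The \emph{wall} of a union $\Gamma$ of contours is the set of pairs of neighbors in $\Gamma$ that have different spins.
\end{definition}

The cells met by a faulty edge form a connected subset of $I$, so they lie in one contour. Let $T(\Gamma)$ be the total length of the edges of $T$, where each edge is counted with weight one half for each endpoint that it has in $\Gamma$.

\begin{lemma}[The Cost of a Contour]\label{lm:peierls}
There is a $\delta=\delta(d)>0$ such that every union $\Gamma$ of contours satisfies
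$$
T(\Gamma)\geq(m_0+\delta)|\Gamma|-C\sum_{v\in\Gamma}W_v .
$$
\end{lemma}

\begin{proof}
If every cell is bad, there is nothing to prove. Otherwise, call an edge \emph{outer} if it does not lie within one cluster. Each run of $T$ through a cluster begins and ends with an outer edge. Hence the weighted number of outer edges in $T(\Gamma)$ is at least
$$
m_0\bigl(|\Gamma|-\#\{\text{bad cells in }\Gamma\}\bigr)+\#\{\text{other cells in $\Gamma$ with a cluster visited twice}\}.
$$
An outer edge that is not faulty has length at least $1-3\eta$. A faulty edge $e$ that meets $\Gamma$ lies entirely in $\Gamma$, and the number $j$ of cells that it meets is at most $C(1+|e|)$. If both of its ends are in clusters, then $|e|\geq\sqrt2-3\eta$, so $|e|\geq1+j/C$. If one of its ends is a stray, we still have $|e|\geq j/C-1$, and there are at most two such edges per stray.

Adding these estimates, and recalling that $W_v\geq\eta$, we obtain
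$$
T(\Gamma)\geq m_0|\Gamma|+C^{-1}|I\cap\Gamma|-C\sum_{v\in\Gamma}W_v .
$$
It remains to note that $|\Gamma|\leq21^d|I\cap\Gamma|$.
\end{proof}

To remove a wall, we translate everything on one side of it by one period. Let $\omega'$ be an independent copy of $\omega$, with weights $W_v'$. For $A\subseteq V$ define the configuration $\omega^A$ by
\begin{equation}\label{eq:shift}
\omega^A_x=
\begin{cases}
\omega_x & \text{if } x\notin A,\\
\omega_{x+e_1} & \text{if } x\in A \text{ and } x+e_1\in A,\\
\omega'_x & \text{if } x\in A \text{ and } x+e_1\notin A.
\end{cases}
\end{equation}
No cell of $\omega$ is used twice, so for each fixed $A$ the configuration $\omega^A$ has the law of $\omega$. Also $L(\omega^\emptyset)=L(\omega^V)=L(\omega)$. We write $\partial A$ for the set of pairs of neighbors that have exactly one member in $A$, and $\Gamma^+$ for the set of cells within distance $9$ of $\Gamma$.

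\begin{proposition}[Erasing a Contour]\label{pr:erase}
If $\Gamma$ is a nonempty union of contours and $\partial A$ is the wall of $\Gamma$, then
$$
L(\omega^A)\leq L(\omega)-\delta|\Gamma|+C\sum_{v\in\Gamma^+}(W_v+W'_v).
$$
\end{proposition}

\begin{proof}
Put $O=V\setminus\Gamma$ and $\tau=\sigma+\1_A \bmod 2$. The set $\Gamma$ is at distance at least $12$ from $I\setminus\Gamma$, and $O$ is at distance at least $11$ from $I\cap\Gamma$. This has three consequences.
\begin{enumerate}
\item[(i)] The cells of $O$ within distance $7$ of $\Gamma$ are settled, as are the cells of $\Gamma$ adjacent to $O$. In particular, the edges of $T$ between $\Gamma$ and $O$ correspond exactly to the wire edges between $\Gamma$ and $O$.
\item[(ii)] The pairs in $\partial A$ are at distance at least $8$ from $O$. In particular, no edge of $T$ joins $O\cap A$ to $O\setminus A$.
\item[(iii)] Neighbors within distance $8$ of $\Gamma$ have the same value of $\tau$.
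\end{enumerate}
We construct a tour through $\omega^A$ in four steps.

\emph{Step 1.} In each cell of $O$ within distance $7$ of $\Gamma$, replace each run through a cluster by the corresponding point of $P$. Delete the part of $T$ in $\Gamma$, and replace each edge that leaves $\Gamma$ by the half of the corresponding wire edge that lies in $O$. What remains is a family of paths whose ends lie on the boundary of $\Gamma$. Their total length is at most $L(\omega)-T(\Gamma)+C\eta|\Gamma|$.

\emph{Step 2.} Translate the paths in $O\cap A$ by $-Me_1$. The cells now occupied are those of $O\setminus A$ and of $(O\cap A)-e_1$. By (ii), these two sets are disjoint and not adjacent. On them $\omega^A$ is exactly the configuration that has been kept or translated. The set $\Gamma'$ of unoccupied cells has $|\Gamma'|=|\Gamma|$, and it lies within distance one of $\Gamma$.

Fill each cell $x\in\Gamma'$ with its part of the wires, with its switch in the state $\tau_x+\chi(x)$, and with its junctions in arbitrary states. Only wire edges cross the faces of cells, so by (i) the result is a union $\HH$ of vertex disjoint cycles. This step adds the length $m_0|\Gamma|$.

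\emph{Step 3.} Every cell $x$ within distance $6$ of $\Gamma$ now has its switch in the state $\tau_x+\chi(x)$. This is clear if the cell was filled or was left in place. If its content came from $y=x+e_1\in O\cap A$, then by (iii) its state is
$$
s_y=\sigma_y+\chi(y)=(\tau_y+1)+(\chi(x)+1)=\tau_x+\chi(x) \bmod 2 .
$$
By (iii) again, the states alternate in this region, and Lemma \ref{lm:merge} applies. After the merging, each contour $K\subseteq\Gamma$ has one cycle that contains all points of $P$ in the cells within distance $2$ of $K$.

These cycles cover the filled cells. Each path from Step 1 led from some contour $K$ to some contour $K'$, and its ends have moved by at most one cell. So its vertices lie on the cycle of $K$, and this is also the cycle of $K'$. Because $T$ was a single tour, the paths connect all of the contours in $\Gamma$. Therefore only one cycle remains.

\emph{Step 4.} In the cells that were altered in Step 1 or filled in Step 2, insert the points of $\omega^A$ and then delete the points of $P$. By \eqref{eq:cellcost} and \eqref{eq:shift}, the cost is at most $C\sum_{v\in\Gamma^+}(W_v+W'_v)$.

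We now have a tour through $\omega^A$. Adding the costs of the four steps and applying Lemma \ref{lm:peierls} gives the stated bound.
\end{proof}

\section{Long-Range Order}\label{se:order}

Proposition \ref{pr:erase} says that a contour forces $L(\omega)-L(\omega^A)$ to be large for some $A$, unless the weights near the contour are large. We next show that this is unlikely for all $A$ simultaneously. Fix $v\in V$, and let $\mathcal A_m$ be the family of sets $A\subseteq V$ for which all pairs in $\partial A$ lie in some connected set of $m$ cells that contains $v$.

\begin{lemma}[A Uniform Bound over Contours]\label{lm:chain}
For each fixed $\delta'>0$,
$$
\P\bigl(L(\omega)-L(\omega^A)>\delta'm\ \text{ for some } m\geq1 \text{ and some } A\in\mathcal A_m\bigr)=o(1).
$$
\end{lemma}

\begin{proof}
For each $\ell=2^j\leq k$, partition $\Z/k\Z$ into intervals with lengths in $[\ell,2\ell)$, and call the products of these intervals the \emph{blocks} of level $j$. Let $A_j$ be the union of the blocks that have more than half of their cells in $A$. Then $A_0=A$. At the last level there is only one block, so $A_j$ is $\emptyset$ or $V$.

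A box $R$ with sides between $\ell$ and $4\ell$ satisfies the isoperimetric inequality
\begin{equation}\label{eq:iso}
\min\bigl(|A\cap R|,|R\setminus A|\bigr)\leq C\ell\,\#\{\text{pairs of $\partial A$ in } R\},
\end{equation}
as one sees by joining every two cells of $R$ by the path that changes one coordinate at a time. For $A\in\mathcal A_m$ we have $|\partial A|\leq dm$. Applying \eqref{eq:iso} to each block, we get
\begin{equation}\label{eq:close}
|A\,\triangle\,A_j|\leq C\ell m .
\end{equation}

Next apply \eqref{eq:iso} to the union of two blocks that share a face, exactly one of which is in $A_j$. This union must contain at least $\ell^{d-1}/C$ pairs of $\partial A$. So there are at most $J=\lfloor Cm/\ell^{d-1}\rfloor$ such pairs of blocks, and they determine $A_j$ up to complementation. In particular, $A_j$ is $\emptyset$ or $V$ when $J=0$.

When $J\geq1$, take a walk from $v$ with at most $2m$ steps that covers a connected set containing $\partial A$. Each of our pairs of blocks contains a cell of this walk. We can therefore specify all of the pairs by listing $J$ cells in the order of the walk, each marked with one of $2d$ directions or left unmarked. The successive displacements have total $\ell^1$-norm at most $2dm$. The number of such lists is at most
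$$
(2d+1)^J\,2^{dJ}\binom{2dm+dJ}{dJ}\leq\exp\bigl\{C(j+1)m/\ell^{d-1}\bigr\}.
$$
Here we use $d\geq3$: it follows that, as $A$ ranges over $\mathcal A_m$, the pair $(A_j,A_{j+1})$ takes at most $4\exp(Cm\ell^{-3/2})$ values.

Fix one such value. By \eqref{eq:shift} and \eqref{eq:close}, the configurations $\omega^{A_j}$ and $\omega^{A_{j+1}}$ agree outside a set $B$ with $|B|\leq C\ell m$. Each of them has the law of $\omega$, so their tour lengths have the same conditional expectation given the common cells outside $B$. Apply Lemma \ref{lm:conc} to each configuration, with $\theta=\pm\Theta\ell^{-5/4}$. This gives
$$
\P\Bigl(\bigl|L(\omega^{A_j})-L(\omega^{A_{j+1}})\bigr|>\tfrac17\delta'm\,\ell^{-1/4}\Bigr)
\leq8\exp\bigl\{-(\Theta\delta'/14-C)\,m\ell^{-3/2}\bigr\}.
$$

Only the levels with $\ell^{d-1}\leq Cm$ contribute, since at the other levels both lengths equal $L(\omega)$. There are at most $C\log(2m)$ such levels, and at each of them $m\ell^{-3/2}\geq m^{1/4}/C$. Since $\sum_{j\geq0}2^{-j/4}<7$, telescoping and a union bound show that for large $\Theta$ the probability in the lemma is at most
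$$
\sum_{m\geq1}C\log(2m)\exp\bigl(-\Theta\delta'm^{1/4}/C\bigr).
$$
This tends to zero as $\Theta\to\infty$, and $\Theta$ may be taken arbitrarily large once $\eta$ is small.
\end{proof}

From now on the optimal tour $T$ is chosen as a measurable function of $\omega$.

\begin{proposition}[Long-Range Order]\label{pr:order}
There is a random variable $\phi=\phi(\omega)\in\{0,1\}$ such that
$$
\min_{v\in V}\ \P\bigl(v\text{ is settled and }\sigma_v=\phi\bigr)=1-o(1).
$$
\end{proposition}

\begin{proof}
Call a contour $K$ \emph{small} if $|K|<k/4$, and \emph{large} otherwise. Every elementary square of $V$ has an even number of sides along which the spin changes, and all of these sides belong to one contour. So the wall of each contour meets every elementary square in an even number of sides. A small contour lifts to $\Z^d$, and it follows that its wall equals $\partial A_K$ for a set $A_K$ contained in the smallest box that contains $K$. The function
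$$
\sigma'=\sigma+\sum_{K\text{ small}}\1_{A_K}\bmod 2
$$
changes value exactly across the walls of the large contours. If there are no large contours, then $\sigma'$ is constant, and we let $\phi$ be its value. Otherwise we set $\phi=0$.

Suppose that $v$ is not settled or that $\sigma_v\neq\phi$. Then there is a large contour, or $v$ lies in the box of a small contour $K$. In the first case let $\Gamma$ be the union of the large contours and let $A=\{\sigma'=1\}$. In the second case let $\Gamma=K$ and $A=A_K$. In both cases $\partial A$ is the wall of $\Gamma$. By joining each component of $\Gamma$ to $v$, we obtain a connected set $U\supseteq\Gamma\cup\{v\}$ whose size $m$ is at most $5|\Gamma|$. Thus $A\in\mathcal A_m$, and Proposition \ref{pr:erase} implies that
$$
L(\omega)-L(\omega^A)>\delta m/11\qquad\text{or}\qquad C\sum_{x\in U^+}(W_x+W'_x)>\delta m/11 .
$$

The first alternative has probability $o(1)$ by Lemma \ref{lm:chain}. For the second, there are at most $C^m$ connected sets $U$ of size $m$ that contain $v$, and $|U^+|\leq Cm$. By \eqref{eq:W}, for any fixed $\theta$ and small $\eta$ its probability is at most $\sum_{m\geq1}C^me^{-\theta\delta m/C}$. This is $o(1)$, since $\theta$ is arbitrary.
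\end{proof}

We call $\phi$ the \emph{phase} of $\omega$, and we say that $v$ is \emph{in order} if it is settled and $\sigma_v=\phi$.

\section{The Distribution of the Length: Proof of Theorem \ref{th:min}}\label{se:proof}

A field point lies almost on the side $z_0z_1$ of its switch. It is therefore nearly free in state $0$, and it costs about $\eta$ in state $1$. For $i\in\{0,1\}$ let
$$
V_i=\{v: i+\chi(v)\equiv1 \bmod 2\}\qquad\text{and}\qquad S_i=\sum_{v\in V_i}\xi_v .
$$
A cell in order has state $1$ exactly when it belongs to $V_\phi$. The counts $S_0$ and $S_1$ are independent Poisson variables with a common mean $\nu\in(qN/2,qN)$. We assume that $k$ is so large that $\nu\geq1$.

\begin{lemma}[Changing the Field Points]\label{lm:field}
There are nonnegative random variables $E_v=E_v(\omega)$ with the following property. If $\widehat\omega$ is obtained from $\omega$ by adding and deleting field points, and $\widehat S_0,\widehat S_1$ are its counts, then
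\begin{equation}\label{eq:field}
L(\widehat\omega)\leq L(\omega)+\eta(\widehat S_\phi-S_\phi)+\sum_{x\text{ added or deleted}}E_{v(x)},
\end{equation}
where $v(x)$ is the cell of $x$. Moreover, uniformly in $v$,
\begin{equation}\label{eq:moments}
\E E_v^4\leq C\eta^4(q^2+o(1)),\qquad \E[(1+\xi_v)E_v^2]\leq C\eta^2(q^2+o(1)).
\end{equation}
\end{lemma}

\begin{proof}
With $z_0$ denoting the vertex of the switch of $v$, we take
$$
E_v=C\bigl\{\eta\1(\xi_v\geq2)+\eta\1(v\text{ is not in order})+\eta^2+\eps n_v+D(z_0)\bigr\}.
$$
The last four terms have $L^4$ norm $\eta\cdot o(1)$, by Proposition \ref{pr:order} and \eqref{eq:holes}. Since $\E[\xi_v\1(\xi_v\geq2)]\leq4q^2$, we obtain \eqref{eq:moments}.

To prove \eqref{eq:field}, first consider an affected cell $v$ that is in order and has $\xi_v\leq1$. The tour passes once through the cluster of $z_0$. This passage joins a point within $\eps$ of the first vertex $w$ of the wire at $z_0$ to a point within $\eps$ of $z_1$ if $s_v=0$, or of $z_{8d+1}$ if $s_v=1$. By Lemma \ref{lm:draw}(c), the shortest route from $w$ through $z_0$ and $z^*$ to this last vertex has length $2$ when $s_v=0$, and it has length $1+\eta+\sqrt{1+\eta^2}$ when $s_v=1$.

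So the old passage has length at least $2+\eta s_v\xi_v-C\eps$. It can be replaced by a passage through the new cluster, with the same endpoints, of length at most
$$
2+\eta s_v\widehat\xi_v+\eta^2+C\eps(n_v+\widehat\xi_v).
$$
Passages in different cells have no edge in common. Since $s_v=\1(v\in V_\phi)$, these replacements are consistent with \eqref{eq:field}.

In the remaining cells a deletion does not increase the length, and by \eqref{eq:insert} an addition costs at most $2(\eta+\eps+D(z_0))$. In these cells one of the two indicators in $E_v$ equals one, so $E_v$ covers both this cost and the term $\eta$ that the point may contribute to \eqref{eq:field}.
\end{proof}

\begin{lemma}[Two Counts Nearly Determine the Length]\label{lm:counts}
One has
$$
\E\Var\bigl(L(\omega)\mid S_0,S_1\bigr)\leq C\eta^2N(q^2+o(1)).
$$
\end{lemma}

\begin{proof}
Given the counts, the field points are independent of one another and of the Poisson process formed by the other points. Let $\mu'$ be the intensity of that process. Let $\omega^x$ be obtained from $\omega$ by resampling the field point $x$ within its class $V_i$.

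We use the Efron--Stein inequality in its one-sided form $\Var F\leq\sum_j\E(F^{(j)}-F)_+^2$, where $F^{(j)}$ has its $j$th independent input resampled (Boucheron, Lugosi and Massart 2013, Theorem 3.1). We also use the Poincar\'e inequality $\Var F\leq\int\E(F(\omega\cup\{y\})-F(\omega))^2\,\mu'(dy)$ for Poisson processes (Last and Penrose 2018, Theorem 18.7). Together they bound the quantity in the lemma by
$$
\int\E\bigl[4D(y)^2\bigr]\,\mu'(dy)+\E\sum_{x\text{ a field point}}\bigl(L(\omega^x)-L(\omega)\bigr)_+^2 .
$$
By \eqref{eq:holes}, the integral is at most $CN(\lambda\eps^2+\lambda p+\eps)\leq CN\eta^4$. Resampling does not change the counts, so \eqref{eq:field} bounds the second term by
$$
2\sum_{v\in V}\E[\xi_vE_v^2]+\frac4N\sum_{i=0,1}\sum_{v\in V_i}\E[S_iE_v^2].
$$
Now apply \eqref{eq:moments}, using the Cauchy--Schwarz inequality and $\E S_i^2\leq Cq^2N^2$ in the last sum.
\end{proof}

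\begin{proposition}[The Cheaper Phase Sets the Length]\label{pr:min}
The variable $F=L(\omega)-\eta\min(S_0,S_1)$ satisfies
$$
\E|F-\E F|+\eta\,\E\bigl[S_\phi-\min(S_0,S_1)\bigr]\leq C\eta\sqrt N\,(q+o(1)).
$$
\end{proposition}

\begin{proof}
Let $\widetilde\omega$ be an independent copy of $\omega$, with counts $\widetilde S_i$. For each $i$, delete uniformly chosen field points of $\omega$ in $V_i$, or add independent new ones, until there are exactly $\widetilde S_i$ of them. Call the result $\widehat\omega$. Given $(\widetilde S_0,\widetilde S_1)$, it has the same conditional law as $\widetilde\omega$. By Lemma \ref{lm:counts},
$$
\E|L(\widehat\omega)-L(\widetilde\omega)|\leq C\eta\sqrt N(q+o(1)).
$$

The error sum in \eqref{eq:field} obeys the same bound in expectation. Indeed, the additions in $V_i$ contribute at most $(2\nu)^{1/2}\max_v(\E E_v^2)^{1/2}$. With the convention $0/0=0$, the deletions contribute
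$$
\E\Bigl[\frac{(S_i-\widetilde S_i)_+}{S_i}\sum_{v\in V_i}\xi_vE_v\Bigr]
\leq\Bigl(\E\frac{(S_i-\widetilde S_i)_+^2}{S_i}\Bigr)^{1/2}\Bigl(\sum_{v\in V_i}\E[\xi_vE_v^2]\Bigr)^{1/2}.
$$
The first factor is bounded, as one sees by separating the event $S_i<\nu/2$, which has probability at most $4/\nu$. Hence there is a variable $R\geq0$ with $\E R\leq C\eta\sqrt N(q+o(1))$ such that
\begin{equation}\label{eq:onephase}
L(\widetilde\omega)-\eta\widetilde S_\phi\leq L(\omega)-\eta S_\phi+R .
\end{equation}

Now translate $\widetilde\omega$ by $Me_1$. This preserves its law, its tour length and its independence from $\omega$, and it exchanges $\widetilde S_0$ and $\widetilde S_1$. So \eqref{eq:onephase} also holds with $\widetilde S_{1-\phi}$ in place of $\widetilde S_\phi$ and with a variable $R'$ that has the law of $R$. Let $\widetilde F$ be the value of $F$ for $\widetilde\omega$. Taking the larger of the two left sides, we get
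$$
\widetilde F\leq F-\eta\bigl(S_\phi-\min(S_0,S_1)\bigr)+R+R' .
$$
Taking expectations bounds the second term in the proposition. The first is bounded because $\E|F-\E F|\leq\E|\widetilde F-F|=2\,\E(\widetilde F-F)_+\leq4\,\E R$.
\end{proof}

It remains to choose the densities and to fix the size of the sample. Put $\Lambda=\frac32\lambda m_0+\frac32q+\frac12\eps$, and define $c$ by $(2c)^{-d}=\Lambda$. Let $\UU$ be the set of densities $f$ on $\T^d$ for which $\Lambda M^{-d}f(y/M)\,dy$ is admissible. It is defined by finitely many strict inequalities on masses, so it is open in $L^1$, and it is clearly nonempty.

Fix $f\in\UU$, take $k=k_n$, and dilate $\T^d$ by the factor $kM$. Let $X_1,X_2,\ldots$ be independent points with the dilated sampling density, and put $\ell_j=L(X_1,\ldots,X_j)$, so that $\ell_n=kML_n$. If $\mathcal N$ is an independent Poisson variable with mean $n$, then $\omega=\{X_1,\ldots,X_{\mathcal N}\}$ is a Poisson process. Its intensity is admissible for large $n$, because $n/N\to\Lambda$.

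For $j\geq n/2$, the bounds \eqref{eq:holes} hold for $X_1,\ldots,X_j$ with $p^{1/2}$ in place of $p$. The point $X_{j+1}$ is a field point with probability at most $2\eta$, and it is a stray with probability at most $\eps$. By \eqref{eq:insert},
$$
0\leq\E(\ell_{j+1}-\ell_j)\leq C(\eps+p^{1/2}+\eta^2)\leq C\eta^2 .
$$
We have $\E|\mathcal N-n|\leq\sqrt n\leq C\sqrt{N/\eta}$, and $\P(\mathcal N<n/2)$ is exponentially small in $n$. Therefore, for large $n$,
$$
\E|\ell_n-L(\omega)|\leq C\eta^{3/2}\sqrt N .
$$

Combine this with Proposition \ref{pr:min}, divide by $\eta\sqrt\nu$, and recall that $\nu>qN/2$. We obtain
$$
\E\left|\frac{\ell_n-\E\ell_n}{\eta\sqrt\nu}-\frac{\min(S_0,S_1)-\E\min(S_0,S_1)}{\sqrt\nu}\right|\leq C\sqrt q+o(1).
$$
Choose $q$, and then $\eta$, so that the right side is at most $\gamma$. As $n\to\infty$, the second fraction converges to $Z_*$ in $d_W$, by the central limit theorem for the Poisson law and the boundedness of its second moment. Finally, $\nu/N$ converges to a positive limit, so $\eta\sqrt\nu/(kM)$ is asymptotic to $\sigma n^{1/2-1/d}$ for some $\sigma>0$. This proves Theorem \ref{th:min}.

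\section{From Theorem \ref{th:min} to Theorem \ref{th:noCLT}}

As $t\to\infty$, the upper tail of $\min(Z_1,Z_2)$ is $(1-\Phi(t))^2$, while its lower tail is asymptotic to $2(1-\Phi(t))$. So $Z_*$ is not normal. It has a continuous distribution, so its Kolmogorov distance $\kappa$ from the family of all normal laws is positive.

The density of $Z_*$ is at most one. Hence a variable within $d_W$-distance $\gamma$ of $Z_*$ is within Kolmogorov distance $2\sqrt\gamma$ of it. We apply Theorem \ref{th:min} with $\gamma$ so small that $2\sqrt\gamma<\kappa$ and $\gamma<\E|Z_*|$. The first condition gives \eqref{eq:noCLT} for every $f\in\UU$. The second gives $\liminf n^{2/d-1}\Var L_n>0$.

For the upper bound on the variance, the Efron--Stein inequality and \eqref{eq:insert} give
$$
\Var\ell_n\leq4n\,\E\dist(X_n,\{X_1,\ldots,X_{n-1}\})^2\leq Cn .
$$
Thus $\Var L_n=O(n/k^2)=O(n^{1-2/d})$. Smooth, strictly positive densities are dense among all densities, so the open set $\UU$ contains one. This completes the proof of Theorem \ref{th:noCLT}.

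\section{Consequences, Limitations, and Problems}\label{se:problems}

The proof gives information about the optimal tour as well as its length. By Proposition \ref{pr:min}, when $q$ and then $\eta$ are small, the phase is the index of the smaller of $S_0$ and $S_1$ with probability close to one. So the route through a given switch is decided by a count over the whole torus. The points within any fixed distance of the switch have a vanishing influence on that comparison, which means that the optimal tour does not stabilize.

The tour is also very sensitive to its input. The configurations $\omega$ and $\widehat\omega$ in the proof of Proposition \ref{pr:min} differ by $O(\sqrt n)$ points on average, and their counts are independent. With probability close to one half they have opposite phases, and their optimal tours then differ in nearly every cell.

The dimension matters in Lemma \ref{lm:chain}. At scale $\ell$, the variance of an increment is of order $\ell m$, and the logarithm of the number of increments is of order $m\ell^{1-d}$, up to a factor $\log\ell$. The square root of their product is summable over dyadic scales exactly when $d>2$. This agrees with the threshold of Imry and Ma (1975) and with the planar theorem of Su (2026).

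Three questions are left open. The most important is the central limit theorem for the \emph{uniform} density in dimensions $d\geq3$. We neither prove nor disprove it. Our densities are far from constant and their period shrinks with $n$, and we see no reason to expect two phases in the uniform model. What Theorem \ref{th:noCLT} shows is that a proof must use some property of the uniform law that fails for an open set of periodic densities.

Second, we have worked on the torus. In a cube the boundary can favor one phase by an amount that exceeds the fluctuations, so a counterexample there would require a boundary layer that treats the two phases alike.

Finally, Theorem \ref{th:min} approximates the law of $L_n$ but does not identify a limit. We expect that, for each of our densities, the normalized length converges to the minimum of two correlated normals. It would be interesting to know which distributions can occur as limits when $f$ ranges over all periodic densities.

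\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Aizenman, M. and Wehr, J. (1990). Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} 130, 489--528.

Alexander, K. S. (1996). The RSW theorem for continuum percolation and the CLT for Euclidean minimal spanning trees. \emph{Ann. Appl. Probab.} 6, 466--494.

Arlotto, A. and Steele, J. M. (2016). Beardwood--Halton--Hammersley theorem for stationary ergodic sequences: a counterexample. \emph{Ann. Appl. Probab.} 26, 2141--2168.

Avram, F. and Bertsimas, D. (1993). On central limit theorems in geometrical probability. \emph{Ann. Appl. Probab.} 3, 1033--1046.

Bassan, M., Gilboa, S. and Peled, R. (2023). Non-constant ground configurations in the disordered ferromagnet. arXiv preprint.

Beardwood, J., Halton, J. H. and Hammersley, J. M. (1959). The shortest path through many points. \emph{Proc. Cambridge Philos. Soc.} 55, 299--327.

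Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

Bricmont, J. and Kupiainen, A. (1988). Phase transition in the 3d random field Ising model. \emph{Comm. Math. Phys.} 116, 539--572.

Chalker, J. T. (1983). On the lower critical dimensionality of the Ising model in a random field. \emph{J. Phys. C} 16, 6615--6622.

Chatterjee, S. (2014). A short survey of Stein's method. \emph{Proceedings of the International Congress of Mathematicians, Seoul}, Vol. IV, 1--24.

Chatterjee, S. (2019). A general method for lower bounds on fluctuations of random variables. \emph{Ann. Probab.} 47, 2140--2171.

Ding, J. and Zhuang, Z. (2024). Long range order for random field Ising and Potts models. \emph{Comm. Pure Appl. Math.} 77, 37--51.

Dobrushin, R. L. (1968). The problem of uniqueness of a Gibbsian random field and the problem of phase transitions. \emph{Funct. Anal. Appl.} 2, 302--312.

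Fisher, D. S., Fr\"ohlich, J. and Spencer, T. (1984). The Ising model in a random magnetic field. \emph{J. Stat. Phys.} 34, 863--870.

Frieze, A. and Pegden, W. (2017). Separating subadditive Euclidean functionals. \emph{Random Structures Algorithms} 51, 375--403.

Garey, M. R., Johnson, D. S. and Tarjan, R. E. (1976). The planar Hamiltonian circuit problem is NP-complete. \emph{SIAM J. Comput.} 5, 704--714.

Imbrie, J. Z. (1985). The ground state of the three-dimensional random-field Ising model. \emph{Comm. Math. Phys.} 98, 145--176.

Imry, Y. and Ma, S.-K. (1975). Random-field instability of the ordered state of continuous symmetry. \emph{Phys. Rev. Lett.} 35, 1399--1401.

Itai, A., Papadimitriou, C. H. and Szwarcfiter, J. L. (1982). Hamilton paths in grid graphs. \emph{SIAM J. Comput.} 11, 676--686.

Kesten, H. and Lee, S. (1996). The central limit theorem for weighted minimal spanning trees on random points. \emph{Ann. Appl. Probab.} 6, 495--527.

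Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.

Papadimitriou, C. H. (1977). The Euclidean travelling salesman problem is NP-complete. \emph{Theoret. Comput. Sci.} 4, 237--244.

Penrose, M. D. and Yukich, J. E. (2001). Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} 11, 1005--1041.

Steele, J. M. (1997). \emph{Probability Theory and Combinatorial Optimization}. SIAM, Philadelphia.

Su, Z.-Y. (2026). A boundary comparison method for Gaussian fluctuations in planar Euclidean optimization. arXiv:2611.31241.

\endgroup

\end{document}
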